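\documentclass[twocolumn,aps,pre,amsmath,amssymb]{revtex4-1}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We determine how far the atomic masses can reshape the viscoelastic spectrum of a classical glass at fixed interactions. Let $r$ be the ratio of the largest mass to the smallest. For activated hopping on an arbitrary energy landscape, and for overdamped nonaffine dynamics with memory, the complex modulus lies within hyperbolic distance $\frac14\ln r$ of that of the equal-mass glass at every frequency. The same constant limits changes in the slope and width of the spectrum, and it is optimal. Mass differences can split a Debye peak if and only if $r>17+12\sqrt2\approx34$. A further inequality bounds the effect of inertia in the anharmonic generalized Langevin equation, with constants independent of system size and temperature. For La$_{60}$Ni$_{15}$Al$_{25}$, equalizing the masses moves the relaxation steps by at most $0.18$ decades and leaves at least $66\%$ of the loss at every frequency. Within these descriptions, mass disparity cannot be the origin of the Johari-Goldstein $\beta$-relaxation of this alloy.
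\end{abstract}

\title{Sharp limits on the role of atomic-mass differences in the $\beta$-relaxation of amorphous metal alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Besides the structural $\alpha$-relaxation, many metallic glasses (MGs) show a faster Johari-Goldstein (JG) $\beta$-relaxation, which is tied to their ductility and to atomic diffusion~\cite{JG,Yu2014,Yu2012}. Simulations associate secondary relaxation with string-like rearrangements~\cite{Yu2017}, with a hierarchy in the energy landscape~\cite{Shiraishi} and with the percolation of mobile particles~\cite{Gao}. The constituents of an alloy differ at once in size, bonding and mass, so it is hard to tell which of these differences matters.

Cui \textit{et al.}~\cite{Cui} proposed that mass is decisive. They fitted the loss modulus of La$_{60}$Ni$_{15}$Al$_{25}$ using nonaffine lattice dynamics~\cite{Lemaitre} and a friction kernel with two decay times, $\tau_1=0.67$~s and $\tau_2=4.04\times10^{-7}$~s. By a qualitative argument they assigned these times to Ni and Al and traced their separation to the atomic masses. Their calculation is harmonic and assumes that friction does not couple different normal modes. Later extensions to several masses~\cite{Kriuchevskyi} and to mode-dependent lifetimes~\cite{Griesser} keep that assumption.

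Other work points to a weak role for mass. The rate of a single activated jump depends on the masses only through its prefactor~\cite{Vineyard,Faupel}. Structural relaxation is insensitive to the microscopic dynamics in mode-coupling theory and in simulations~\cite{Franosch,Gleim}, and the effect of mass heterogeneity weakens on cooling~\cite{Chakrabarty}. These results do not bound the loss spectrum. Unequal masses mix the relaxation modes as well as shifting their rates, and a JG peak carries only a small part of the relaxation strength. A small transfer of strength to fast modes might therefore create one. To decide the matter one needs a bound on the \emph{relative} change of the loss at each frequency.

Here we derive such bounds, with optimal constants, and find the exact mass ratio at which a single Debye peak can split. We use neither a harmonic approximation to the landscape nor a decoupling of modes. We then bound the effect of inertia in the nonlinear generalized Langevin equation (GLE). Applied to the alloy of Ref.~\cite{Cui}, the bounds show that its two relaxations survive when all masses are made equal.

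\section{Nonaffine dynamics with unequal masses}
\subsection{From the nonlinear Langevin equation to the complex modulus}
Let $i$ label the $3N$ Cartesian coordinates $x_i$, which are not mass-scaled, and let $U(x)$ be the potential energy. The GLE~\cite{Zwanzig} is
\begin{equation}\label{eq:gle}
m_i\ddot x_i+\zeta_i\dot x_i+\int_{-\infty}^t\!K_i(t-t')\dot x_i(t')\,dt'=-\partial_iU+\xi_i ,
\end{equation}
with $\zeta_i>0$ and thermal noise $\xi_i$. We take $K_i(t)=\sum_{a\in i}k_ae^{-t/\tau_a}$, with any finite number of terms $k_a>0$ for each coordinate. Such sums approximate stretched exponentials to any accuracy, and none of our constants depends on the number of terms. We write
\begin{equation}
\tilde\zeta_i(s)=\zeta_i+\sum_{a\in i}\frac{k_a\tau_a}{1+s\tau_a},\quad F(s)=s^2M+s\tilde\zeta(s),
\end{equation}
where $M$ and $\tilde\zeta$ are the diagonal matrices of the $m_i$ and $\tilde\zeta_i$.

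Equation~(\ref{eq:gle}) has a standard Markovian form. Each memory term is a massless coordinate $y_a$, with friction coefficient $z_a=k_a\tau_a$ and its own thermal noise, in the potential
\begin{equation}
W(x,y)=U(x)+\tfrac12\sum_i\sum_{a\in i}k_a(x_i-y_a)^2 .
\end{equation}
Greek indices run over both $i$ and $a$, and $z_i=\zeta_i$. We assume that $U$ is smooth with bounded second derivatives, and that it is periodic or has a normalizable Boltzmann weight.

As in Refs.~\cite{Cui,Lemaitre}, the strain acts through the potential energy, and we consider the configurational shear stress $\sigma(x)$. Put $f=(V/k_BT)^{1/2}(\sigma-\langle\sigma\rangle)$, where $V$ is the volume, and assume $0<\|f\|<\infty$. Linear response gives
\begin{equation}\label{eq:G}
\mathcal G(s)=G_{\rm st}+s\langle f,(s-L)^{-1}f\rangle ,
\end{equation}
where $L$ is the generator of the dynamics and the scalar product is the equilibrium average. The complex modulus is $G^*(\omega)=G'+iG''=\mathcal G(0^++i\omega)$, with $\omega>0$. The static modulus $G_{\rm st}$ and the instantaneous modulus $G_\infty=G_{\rm st}+\|f\|^2$ are classical configurational averages. They do not depend on the masses.

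For a harmonic solid with Hessian $H\ge0$, affine force field $\Xi$ and affine modulus $G_A$, this reduces to
\begin{equation}\label{eq:harm}
\mathcal G(s)=G_A-V^{-1}\Xi^T[H+F(s)]^{-1}\Xi .
\end{equation}
This is the model of Ref.~\cite{Cui} before its modes are decoupled.

\subsection{Mass dependence of the friction kernel}
We compare the alloy with an \emph{equal-mass glass}, marked by an overbar. It has the same potential and configurational distribution, but every atom has mass $\bar m=(m_{\min}m_{\max})^{1/2}$. Define
\begin{equation}
r=m_{\max}/m_{\min},\qquad \delta=\tfrac14\ln r ,
\end{equation}
so that $e^{-2\delta}\le m_i/\bar m\le e^{2\delta}$.

Where friction is present, we assume that the stiffnesses $k_a$ are the same in the two glasses and that
\begin{equation}\label{eq:hyp}
|\ln(\zeta_i/\bar\zeta_i)|\le\delta,\qquad|\ln(\tau_a/\bar\tau_a)|\le\delta .
\end{equation}
This includes mass-independent friction. (The factor $1/m_i$ in the kernel of Ref.~\cite{Cui} disappears when the equation of motion is written as a force balance.) It also includes friction coefficients and memory times proportional to $m_i^{\,p}$ with $|p|\le\frac12$. For $|p|>\frac12$ our inequalities hold with $\delta$ replaced by $2|p|\delta$.

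Every term of $F(s)$ increases with $s>0$, and term by term
\begin{equation}\label{eq:F}
\bar F(e^{-\delta}s)\le F(s)\le\bar F(e^{\delta}s).
\end{equation}
For an isolated alloy, whose own atoms form the bath, $F(s)=s^2M$ and Eq.~(\ref{eq:F}) needs no assumption.

\subsection{Activated and overdamped dynamics}
On the time scales of the JG process, a glass is usually described by hopping on a network of energy minima. We allow any finite connected network. Let the saddle $e$ join the minima $b$ and $c$. The Vineyard-Langer-Grote-Hynes rate~\cite{Vineyard,Hanggi} is
\begin{equation}\label{eq:rate}
k_{b\to c}=\frac{\Lambda_e}{2\pi}\left(\frac{\det H_b}{|\det H_e|}\right)^{1/2}e^{-(U_e-U_b)/k_BT},
\end{equation}
where $H_b$ and $H_e$ are the Hessians of the clamped sample and $\Lambda_e$ is the positive root of $\det[H_e+F(s)]=0$. Vineyard's rate is the case $F=s^2M$.

The masses enter only through $\Lambda_e$. The lowest eigenvalue of $H_e+F(s)$ increases strictly with $s$ and vanishes at $\Lambda_e$, so Eq.~(\ref{eq:F}) gives $|\ln(\Lambda_e/\bar\Lambda_e)|\le\delta$. The equilibrium weights $\pi_b$ are independent of mass. Hence the fluxes $j_e=\pi_bk_{b\to c}=\pi_ck_{c\to b}$ obey
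\begin{equation}\label{eq:flux}
|\ln(j_e/\bar j_e)|\le\delta .
\end{equation}
This also holds in anharmonic transition-state theory with fixed dividing surfaces. There $j_e$ is a surface integral of a mass-independent weight times $(\hat n^TM^{-1}\hat n)^{1/2}$, where $\hat n$ is the normal.

The generator of the hopping dynamics is $-A=-D^\dagger D$, with $(D\phi)_e=j_e^{1/2}(\phi_c-\phi_b)$. The overdamped GLE, which is Eq.~(\ref{eq:gle}) without $m_i\ddot x_i$, has the same form with $(D\phi)_\mu=(k_BT/z_\mu)^{1/2}\partial_\mu\phi$. By Eqs.~(\ref{eq:flux}) and (\ref{eq:hyp}), both cases satisfy
\begin{equation}\label{eq:D}
D=e^{X/2}\bar D,\qquad\|X\|\le\delta ,
\end{equation}
with $X$ real and diagonal. In both cases
\begin{equation}\label{eq:spec}
\mathcal G(s)=G_{\rm st}+\|f\|^2\Big\langle\frac{s}{s+\lambda}\Big\rangle_{\!\varrho},
\end{equation}
where $\varrho$, the normalized spectral measure of $A$ in the state $f$, is the distribution of relaxation rates $\lambda>0$.

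\section{Relation between atomic masses and relaxation spectrum}
\subsection{Bounds on the modulus and on its shape}
The modulus $G^*$ is a point of the upper half-plane. We measure its changes with the hyperbolic line element $|dG^*|/G''$. The resulting distance $d$ satisfies
\begin{equation}\label{eq:dist}
2\sinh\frac d2=\frac{|G_1^*-G_2^*|}{(G_1''G_2'')^{1/2}},\qquad\Big|\ln\frac{G_1''}{G_2''}\Big|\le d .
\end{equation}
We describe the shape of the spectrum by its slope $n\in(-1,1)$ and its width $w\ge0$:
\begin{equation}
n(\omega)=\frac{d\ln G''}{d\ln\omega},\qquad\cosh^2w=\langle\lambda\rangle_\varrho\langle\lambda^{-1}\rangle_\varrho .
\end{equation}
A Debye process has $w=0$.

Our main result is derived in Appendix~A. \emph{For activated hopping and for the overdamped GLE, with any landscape, composition and system size, and for all $s,\omega>0$,}
\begin{gather}
\bar{\mathcal G}(e^{-\delta}s)\le\mathcal G(s)\le\bar{\mathcal G}(e^{\delta}s),\label{eq:B1}\\
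d\big(G^*(\omega),\bar G^*(\omega)\big)\le\delta,\label{eq:B2}\\
|\arcsin n(\omega)-\arcsin\bar n(\omega)|\le\delta,\label{eq:B3}\\
|w-\bar w|\le\delta\quad\text{if }\bar w<\infty .\label{eq:B4}
\end{gather}
In particular,
\begin{equation}\label{eq:loss}
r^{-1/4}\le G''(\omega)/\bar G''(\omega)\le r^{1/4},
\end{equation}
however small the loss is at that frequency. Equation~(\ref{eq:B1}) also holds for the harmonic model with inertia, by Eqs.~(\ref{eq:harm}) and (\ref{eq:F}).

To see that the constant is optimal, place one atom of mass $m_{\min}$ and one of mass $m_{\max}$ in independent, identical, symmetric double wells. With Vineyard rates they relax at $e^{\pm\delta}\bar\lambda$. If only one of them couples to the stress, Eq.~(\ref{eq:B2}) and one side of Eq.~(\ref{eq:B1}) are equalities at all frequencies. The left side of Eq.~(\ref{eq:B3}) then reaches $2\arcsin\tanh(\delta/2)=\delta+O(\delta^3)$, so the coefficient of $\delta$ cannot be lowered there either. If the two atoms couple equally, then $\bar w=0$ and $w=\delta$.

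\subsection{Threshold for a mass-induced second peak}
In the last example the equal-mass glass has one Debye peak, while
\begin{equation}\label{eq:pair}
G''\propto\frac{\cosh\ell}{\cosh^2\ell+\sinh^2\delta},\qquad\ell=\ln(\omega/\bar\lambda).
\end{equation}
This has two maxima exactly when $\sinh\delta>1$, the familiar condition for resolving two equal Debye peaks. A coupled network can spread a Debye process over infinitely many modes as its size grows, some of them arbitrarily fast, and might be expected to do better. It cannot. In Appendix~B we show that for \emph{every} distribution of relaxation rates
\begin{equation}\label{eq:uni}
\langle\lambda\rangle_\varrho\langle\lambda^{-1}\rangle_\varrho\le2\ \Longrightarrow\ G''\text{ has a single maximum.}
\end{equation}
By Eq.~(\ref{eq:B4}), the alloy therefore has a single loss peak whenever $\bar w+\delta\le\ln(1+\sqrt2)$. Together with Eq.~(\ref{eq:pair}), this gives an exact threshold. \emph{There is a landscape on which mass differences split a Debye peak if and only if}
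\begin{equation}\label{eq:rc}
r>(1+\sqrt2)^4=17+12\sqrt2\approx33.97 .
\end{equation}

For a broad $\alpha$ peak the relevant bound is Eq.~(\ref{eq:B3}). Suppose that on some frequency range the equal-mass loss falls at least as fast as $\omega^{-b}$, that is, $\bar n\le-b$. A maximum or minimum of $G''$ has $n=0$, so it can occur in that range only if
\begin{equation}\label{eq:rb}
r\ge\exp(4\arcsin b).
\end{equation}

\section{Relation between inertial and overdamped moduli}
We now return to the full Eq.~(\ref{eq:gle}) and make no use of rate theory. Let $G^*$ be its modulus and $G_0^*$ the modulus of the overdamped GLE with the same friction. Put $t_*=\max_i(m_i/\zeta_i)$, and let $\Lambda\ge0$ be any rate for which
\begin{equation}\label{eq:Lam}
\nabla^2U(x)+\Lambda\tilde\zeta(\Lambda)\ge0\quad\text{for all }x,
\end{equation}
where $\nabla^2U$ is the Hessian. Thus $\Lambda$ bounds the growth rate of every local instability of the overdamped dynamics. In Appendix~C we show that \emph{at every frequency}
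\begin{align}
|G^*-G_0^*|^2&\le\varepsilon\,G''G_0'',\label{eq:I1}\\
|G^*-G_0^*|&\le(\varepsilon+\omega t_*)\,G_0'',\label{eq:I2}
\end{align}
where
\begin{equation}\label{eq:eps}
\varepsilon=\Lambda t_*+(\omega t_*)^2+\omega t_*\frac{G_\infty-G_0'}{G_0''}.
\end{equation}
No further constant involving $N$, $T$ or the barrier heights appears. Equation~(\ref{eq:I1}) implies $d(G^*,G_0^*)\le\sqrt\varepsilon$. For the anharmonic GLE with inertia, the triangle inequality and Eq.~(\ref{eq:B2}) then give
\begin{equation}\label{eq:full}
d(G^*,\bar G^*)\le\tfrac14\ln r+\sqrt\varepsilon+\sqrt{\bar\varepsilon}.
\end{equation}

The derivation uses the first corrector of the high-friction expansion~\cite{Titulaer} and Bochner's identity. These tools are familiar from bounds on diffusion constants and convergence rates of memoryless Langevin dynamics~\cite{Hairer,Bernard,Cao}. Small-mass limits of the GLE are known on finite time intervals~\cite{Nguyen,Lim}. Equations~(\ref{eq:I1}) and (\ref{eq:I2}) instead control the relative error of the response at each frequency, with memory and unequal masses.

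Slow memory makes $\varepsilon$ small. Suppose that, for each coordinate, the terms with $\tau_a\ge\tau_0$ have a total stiffness of at least twice the magnitude of the most negative curvature of $U$. Then $\Lambda=1/\tau_0$ satisfies Eq.~(\ref{eq:Lam}). The illustrative values $\tau_0=\omega^{-1}=10^{-7}$~s, $t_*=1$~ps and $G_0''\ge10^{-2}(G_\infty-G_0')$ give a relative error of at most about $10^{-3}$ in Eq.~(\ref{eq:I2}).

In the harmonic model, any kernel with $\Re\tilde\zeta_i(i\omega)>0$ obeys the simpler bound
\begin{equation}\label{eq:Ih}
\frac{|G^*-G_0^*|}{(G''G_0'')^{1/2}}\le\max_i\frac{\omega m_i}{\Re\tilde\zeta_i(i\omega)} .
\end{equation}
Indeed, let $u=[H+F(i\omega)]^{-1}\Xi$, and let $u_0$ be the same vector for $M=0$. Then $V(G^*-G_0^*)=-\omega^2u^TMu_0$ and $VG''=\omega u^\dagger(\Re\tilde\zeta)u$, and likewise for $G_0''$. The Cauchy-Schwarz inequality gives Eq.~(\ref{eq:Ih}).

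\section{Results and discussion}
\subsection{The $\beta$-relaxation of La$_{60}$Ni$_{15}$Al$_{25}$}
The masses of La and Al are $138.9$~u and $26.98$~u. Hence
\begin{equation}
r=5.15,\qquad\delta=0.410,\qquad e^\delta=1.51 .
\end{equation}
The master curve analyzed in Ref.~\cite{Cui} has an $\alpha$ peak near $1$~Hz and a separate JG peak near $10^6$~Hz. Following that work, we read it as an isothermal spectrum. Equations~(\ref{eq:B1})--(\ref{eq:B3}) then have three consequences, none of which needs a fit.

First, both relaxations are present in the equal-mass glass at full strength. By Eq.~(\ref{eq:B1}), for any $s_1<s_2$,
\begin{align}
\bar{\mathcal G}(e^{\delta}s_2)-\bar{\mathcal G}(e^{-\delta}s_1)&\ge\mathcal G(s_2)-\mathcal G(s_1),\notag\\
\bar{\mathcal G}(e^{-\delta}s_2)-\bar{\mathcal G}(e^{\delta}s_1)&\le\mathcal G(s_2)-\mathcal G(s_1).
\end{align}
The first line says that every step of the modulus reappears in a window widened by $0.18$ decades on each side. The second says that every plateau reappears in a window narrowed by the same amount. Of the six decades between the two relaxations, the masses account for at most $0.36$.

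Second, by Eq.~(\ref{eq:loss}), the equal-mass glass keeps at least $66\%$ of the measured loss at the JG peak.

Third, this remaining loss is not the flank of an ordinary $\alpha$ peak. At the JG maximum, Eq.~(\ref{eq:B3}) gives $|\bar n|\le\sin\delta<0.40$. The far flank of a stretched-exponential process with exponent $b$ has slope $-b$. Reference~\cite{Cui} quotes $b=0.5$--$0.7$ for the $\alpha$ process and fits $0.45$ for the slow part of its kernel. For $b=0.45$, $0.5$ and $0.7$, Eq.~(\ref{eq:rb}) requires $r>6.4$, $8.1$ and $22$, respectively. All three exceed $5.15$.

If memory times were proportional to mass, $\delta$ would double and the third argument would no longer apply. The masses would still account for at most $0.72$ of the six decades, and $44\%$ of the JG loss would remain.

None of this affects the quality of the fit in Ref.~\cite{Cui}, and Al may well be the active species for reasons of size or bonding. What is excluded is the attribution of the two separate relaxations to the masses.

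\subsection{Contributions of the atomic species}
Mass can nevertheless serve as a probe of which species takes part. Consider Vineyard rates, and let $\theta_{eS}$ be the fraction of the kinetic energy of the unstable mode at saddle $e$ that is carried by species $S$. First-order perturbation theory gives the usual isotope relation $\partial\ln j_e/\partial\ln m_S=-\theta_{eS}/2$~\cite{Vineyard,Faupel}.

With $v=D(i\omega+A)^{-1}f$, Eq.~(\ref{eq:dG}) splits the loss into nonnegative parts $G_S''=\omega\sum_e\theta_{eS}|v_e|^2$, which sum to $G''$. It also gives $\partial G^*/\partial\ln m_S=\frac{i\omega}{2}\sum_e\theta_{eS}v_e^2$. Therefore
\begin{equation}
\frac{G_S''(\omega)}{G''(\omega)}\ge\frac{2}{G''(\omega)}\left|\frac{\partial G^*(\omega)}{\partial\ln m_S}\right| .
\end{equation}
Isotopic substitution thus yields a lower bound on the share of a species in the loss at any chosen frequency.

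\subsection{Range of validity}
All results concern classical linear response and compare glasses in the same structural state. Equations~(\ref{eq:B1})--(\ref{eq:B4}) are exact for the two dynamics of Sec.~II\,C. That a given alloy follows rate theory, or a GLE obeying Eq.~(\ref{eq:hyp}), is a modeling assumption. If recrossing corrections to the fluxes differ between the two glasses by at most a factor $g$, the bounds hold with $\delta+\ln g$ in place of $\delta$.

Equations~(\ref{eq:I1}) and (\ref{eq:I2}) hold for any friction, but they weaken when $\Lambda t_*\gg1$. There Eq.~(\ref{eq:I1}) gives only $d(G^*,G_0^*)\le\ln(2+\varepsilon)$. We make no claim about undamped anharmonic dynamics outside rate theory.

\section{Conclusion}
The single number $\frac14\ln(m_{\max}/m_{\min})$ limits the effect of the atomic masses on the position, height, slope and width of a relaxation spectrum, and it cannot be improved. Mass differences can produce a second loss peak, but splitting a Debye peak takes a mass ratio above $17+12\sqrt2$. In La$_{60}$Ni$_{15}$Al$_{25}$ they explain only a small fraction of the observed separation of time scales. Within the dynamics considered, the JG relaxation of this alloy must originate in the interatomic interactions. A simulation with the same potential and structure but equal masses would test this prediction directly.

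\appendix

\section{Derivation of Eqs.~(\ref{eq:B1})--(\ref{eq:B4})}
Equation~(\ref{eq:D}) gives $e^{-\delta}\bar A\le A\le e^\delta\bar A$ as quadratic forms. Inversion reverses the order of positive operators, so
\[
s(s+e^{\delta}\bar A)^{-1}\le s(s+A)^{-1}\le s(s+e^{-\delta}\bar A)^{-1}.
\]
Taking the expectation in $f$ proves Eq.~(\ref{eq:B1}).

For the other bounds we join the two glasses by the path $D_t=e^{tX/2}\bar D$, $A_t=D_t^\dagger D_t$, with $0\le t\le1$. The forms $A_t$ have a common domain, and $u=(i\omega+A_t)^{-1}f$ is differentiable in $t$ in the form norm. We drop the subscript, denote $d/dt$ by a dot and put $v=Du$. Round brackets denote the scalar product without complex conjugation. Differentiating $(i\omega+A)u=f$ gives
\begin{equation}\label{eq:du}
\dot u=-(i\omega+A)^{-1}D^\dagger Xv .
\end{equation}

\textit{Modulus.} Since $G^*=G_{\rm st}+i\omega(f,u)$ and $f$ is real,
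\begin{equation}\label{eq:dG}
G''=\omega\|v\|^2,\qquad\dot G^*=-i\omega(v,Xv).
\end{equation}
Hence $|\dot G^*|\le\delta G''$. The path has hyperbolic length at most $\delta$, which proves Eq.~(\ref{eq:B2}). Bounding a sensitivity by the dissipated power in this way is an idea from circuit theory~\cite{Kishi}.

\textit{Slope.} Put $B=DD^\dagger$. The polar decomposition of $D$ gives $D(i\omega+A)^{-1}D^\dagger=B(i\omega+B)^{-1}$. By Eq.~(\ref{eq:du}),
\begin{equation}
\dot v=\tfrac12Xv+D\dot u=\tfrac12\,\frac{i\omega-B}{i\omega+B}\,Xv .
\end{equation}
The fraction is unitary, so $\|\dot v\|\le\frac\delta2\|v\|$. The real and imaginary parts of $v$ have squared norms
\begin{align*}
\|\Re v\|^2&=\|f\|^2\big\langle\lambda^3/(\lambda^2+\omega^2)^2\big\rangle_\varrho,\\
\|\Im v\|^2&=\|f\|^2\big\langle\omega^2\lambda/(\lambda^2+\omega^2)^2\big\rangle_\varrho .
\end{align*}
By Eq.~(\ref{eq:spec}), their sum is $G''/\omega$ and their difference is $dG''/d\omega$. Thus $n=\cos2\chi$, where $\chi\in(0,\pi/2)$ is the polar angle of the plane vector $(\|\Re v\|,\|\Im v\|)$. This vector has length $\|v\|$ and speed at most $\|\dot v\|$, so $|\dot\chi|\le\delta/2$. Since $\arcsin n=\pi/2-2\chi$, Eq.~(\ref{eq:B3}) follows.

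\textit{Width.} To make $A$ invertible, append a component $\kappa^{1/2}\phi$ to $D\phi$, with $X=0$ on that component. This replaces $A$ by $A+\kappa$, and we let $\kappa\downarrow0$ at the end. Put $g_1=Df$ and $g_2=DA^{-1}f$, so that $\langle g_1,g_2\rangle=\|f\|^2$ and
\[
P\equiv\cosh^2w=\|g_1\|^2\|g_2\|^2/\|f\|^4 .
\]
The derivatives of $\|g_1\|^2=\langle f,Af\rangle$ and $\|g_2\|^2=\langle f,A^{-1}f\rangle$ are $\langle g_1,Xg_1\rangle$ and $-\langle g_2,Xg_2\rangle$. Hence $\dot P/P=\operatorname{Tr}X(\Pi_1-\Pi_2)$, where $\Pi_k$ projects on $g_k$. The squared cosine of the angle between $g_1$ and $g_2$ is $1/P$, so the nonzero eigenvalues of $\Pi_1-\Pi_2$ are $\pm(1-1/P)^{1/2}=\pm\tanh w$. It follows that $|\dot P/P|\le2\delta\tanh w$. Thus $|\dot w|\le\delta$ wherever $w>0$, and continuity gives Eq.~(\ref{eq:B4}). The case $\bar w=0$ is a form of the Kantorovich-Wielandt inequality~\cite{Horn}.

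\section{Derivation of Eq.~(\ref{eq:uni})}
The loss is positive and vanishes as $\omega\to0$ and $\omega\to\infty$, so it has a maximum. Suppose that it has two. Then it has a local minimum at some $\omega_0$ between them. In this appendix put
\[
y=\ln(\lambda/\omega_0),\qquad z=\sqrt2\,\sech y\in(0,\sqrt2\,].
\]
We have $G''(\omega_0e^\ell)\propto\langle\sech(y-\ell)\rangle_\varrho$. The conditions on the first two derivatives at the minimum read
\begin{equation}\label{eq:min}
\langle z\tanh y\rangle_\varrho=0,\qquad\langle z(1-z^2)\rangle_\varrho\ge0 .
\end{equation}
Define $p=z+\frac12z^2(1-z^2)$ and $q=(1-z^2)\tanh y$. Using $\tanh^2y=1-z^2/2$ and expanding, one finds
\begin{equation}\label{eq:sos}
1-p^2-q^2=z^2(1-z^2)^2\left[\frac1{1+z}+\frac{2-z^2}{4}\right]\ge0 .
\end{equation}
For any real $y_0$, put $C=\cosh y_0$ and $S=\sinh y_0$. Since $(C-Sq)^2=1-q^2+(S-Cq)^2$ and $|q|\le1$, we get
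\[
C-Sq\ge(1-q^2)^{1/2}\ge p .
\]
Multiplying by $\cosh y=\sqrt2/z$ gives
\begin{equation}\label{eq:cert}
\cosh(y-y_0)\ge\sqrt2-\sqrt2\,Sz\tanh y+\frac{z(1-z^2)}{\sqrt2}.
\end{equation}
We average this and use Eq.~(\ref{eq:min}):
\[
\cosh w=\min_{y_0}\langle\cosh(y-y_0)\rangle_\varrho\ge\sqrt2 .
\]
If equality held, Eq.~(\ref{eq:sos}) would force $z=1$ on the support of $\varrho$, that is, $\sinh y=\pm1$. The two weights would be equal by Eq.~(\ref{eq:min}). The loss would then be Eq.~(\ref{eq:pair}) with $\sinh\delta=1$, which has only one maximum. Two maxima therefore require $\cosh^2w>2$.

\section{Derivation of Eqs.~(\ref{eq:I1}) and (\ref{eq:I2})}
\textit{Operators.} Set $k_BT=1$ and $t_i=m_i/\zeta_i$, and let $p_i$ be the momenta. With $\partial_\mu^\dagger=-\partial_\mu+\partial_\mu W$, define
\begin{align*}
A_x&=\sum_i\zeta_i^{-1}\partial_i^\dagger\partial_i,\qquad A_y=\sum_az_a^{-1}\partial_a^\dagger\partial_a,\\
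\mathcal N&=\sum_i\zeta_i(p_i/m_i-\partial_{p_i})\partial_{p_i},\\
\mathcal T&=\sum_i\big[(p_i/m_i)\partial_i-(\partial_iW)\partial_{p_i}\big].
\end{align*}
The overdamped generator is $-A=-(A_x+A_y)$. The full generator is $L=\mathcal T-\mathcal S$, where $\mathcal T$ is antisymmetric and $\mathcal S=A_y+\mathcal N$ is a sum of commuting nonnegative operators. The transpose of $L$ is $\Theta L\Theta$, where $\Theta$ reverses the momenta.

Smooth compactly supported functions form a core for $A$~\cite{BGL}. They also form a core for $L$, by the standard hypoelliptic cutoff argument~\cite{HN}, which applies because the drift grows at most linearly. For $\Re s>0$ and $g$ in the domain of $L$, it follows that
\begin{equation}\label{eq:diss}
\|g\|_+^2\equiv\langle g,\mathcal Sg\rangle\le\Re\langle g,(s-L)g\rangle .
\end{equation}
For $\rho$ with zero momentum average we put $\|\rho\|_-^2=\langle\rho,\mathcal S^{-1}\rho\rangle$. Then $|(\Theta g,\rho)|\le\|g\|_+\|\rho\|_-$.

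\textit{Corrector.} Fix $s$ with $0<\Re s\le1/(2t_*)$. First take $f=(s+A)\phi$, where $\phi(x,y)$ is complex, smooth and compactly supported. Put
\[
h=\sum_i\frac{p_i\partial_i\phi}{\zeta_i},\qquad
Q=\sum_{ij}\frac{p_ip_j-m_i\delta_{ij}}{m_j\zeta_i}\,\partial_i\partial_j\phi .
\]
Direct calculation gives $\mathcal Nh=\mathcal T\phi$ and $\mathcal Th=Q-A_x\phi$. Therefore
\begin{equation}\label{eq:res}
(s-L)(\phi+h)=f+\rho,\quad\rho=(s+A_y)h-Q .
\end{equation}

\textit{Size of the residual.} Write $E=\langle\phi,A\phi\rangle$ and $I_{\mu\nu}=\|\partial_\mu\partial_\nu\phi\|^2/(z_\mu z_\nu)$. Averaging over the Gaussian momenta gives
\begin{equation}\label{eq:h}
\|h\|^2\le t_*E,\qquad\langle h,A_yh\rangle\le t_*\sum_{ia}I_{ia}.
\end{equation}
The two terms of $\rho$ have Hermite degrees one and two in the momenta. Since $\mathcal S$ preserves the degree, they contribute separately to $\|\rho\|_-^2$.

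On functions proportional to $p_i$, we have $\mathcal S=t_i^{-1}+A_y$. For each spectral value $\ell\ge0$ of $A_y$, our choice of $s$ gives $|s+\ell|^2/(t_i^{-1}+\ell)\le t_*|s|^2+\ell$. Hence
\begin{equation}\label{eq:odd}
\|(s+A_y)h\|_-^2\le t_*^2|s|^2E+t_*\sum_{ia}I_{ia}.
\end{equation}
In the unit-variance variables $\hat p_i=p_i/\sqrt{m_i}$,
\[
Q=\sum_{ij}(\hat p_i\hat p_j-\delta_{ij})Q_{ij},\quad Q_{ij}=\frac{(t_i+t_j)\,\partial_i\partial_j\phi}{2\sqrt{m_im_j}} .
\]
The term $ij$ is an eigenfunction of $\mathcal N$ with eigenvalue $t_i^{-1}+t_j^{-1}$. Since $\mathcal S\ge\mathcal N$,
\begin{equation}\label{eq:even}
\|Q\|_-^2\le\sum_{ij}\frac{2\|Q_{ij}\|^2}{t_i^{-1}+t_j^{-1}}=\sum_{ij}\frac{t_i+t_j}{2}I_{ij}.
\end{equation}

Two integrations by parts give Bochner's identity~\cite{BGL},
\[
\sum_{\mu\nu}I_{\mu\nu}=\|A\phi\|^2-\langle J,(\nabla^2W)J\rangle,\quad J_\mu=\frac{\partial_\mu\phi}{z_\mu}.
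\]
For $a\in i$, minimization over $J_a$ shows that
\[
k_a|J_i-J_a|^2+\Lambda k_a\tau_a|J_a|^2\ge\frac{\Lambda k_a\tau_a}{1+\Lambda\tau_a}|J_i|^2 .
\]
Equation~(\ref{eq:Lam}) thus implies $\nabla^2W+\Lambda\operatorname{diag}(z_\mu)\ge0$, and so $\sum_{\mu\nu}I_{\mu\nu}\le\|A\phi\|^2+\Lambda E$. This sum contains every $I_{ia}$ twice. Combining it with Eqs.~(\ref{eq:h})--(\ref{eq:even}), we obtain
\begin{align}
\|\rho\|_-^2+\langle h,A_yh\rangle&\le R,\label{eq:R}\\
R\equiv t_*\|A\phi\|^2&+(\Lambda t_*+t_*^2|s|^2)E .\notag
\end{align}

\textit{Comparison of the responses.} Let $u=(s-L)^{-1}f$ and $\psi=(s-L)^{-1}\rho$, so that $u=\phi+h-\psi$ by Eq.~(\ref{eq:res}). Equation~(\ref{eq:diss}) gives $\|u\|_+^2\le\Re\langle f,u\rangle$ and $\|\psi\|_+\le\|\rho\|_-$. Using $\Theta f=f$ and $(f,h)=(\phi,\rho)=(h,Q)=0$, we find two expressions for $\Delta=(f,u)-(f,\phi)$:
\begin{align*}
\Delta&=-(f,\psi)=-(\Theta u,\rho),\\
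\Delta&=(h,(s+A_y)h)+(\Theta\psi,\rho).
\end{align*}
With Eqs.~(\ref{eq:h}) and (\ref{eq:R}), they give respectively
\begin{equation}\label{eq:fin}
|\Delta|^2\le R\,\Re\langle f,u\rangle,\qquad|\Delta|\le R+t_*|s|E .
\end{equation}
At fixed $s$, all terms in Eq.~(\ref{eq:fin}) are continuous in $f$, with $\phi=(s+A)^{-1}f$. The functions $f$ used so far are dense among functions of $(x,y)$. Equation~(\ref{eq:fin}) therefore holds for the actual, real stress fluctuation.

Finally let $s\to i\omega$. By Eq.~(\ref{eq:spec}), $\omega E\to G_0''$ and $\|A\phi\|^2\to G_\infty-G_0'$, so $\omega R\to\varepsilon G_0''$. Also $s\Delta\to G^*-G_0^*$ and $\omega\Re\langle f,u\rangle\to G''$. This proves Eqs.~(\ref{eq:I1}) and (\ref{eq:I2}). Should the boundary value defining $G^*$ fail to exist, Eq.~(\ref{eq:fin}) shows that $\mathcal G(s)$ stays bounded and that both inequalities hold for each of its limit points.

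\end{document}
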